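# $B_s\to\mu^+\mu^-$ and the Compactification Scale in Gauge-Higgs Unification

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study flavor changing neutral currents (FCNC) in five dimensional $SU(3)$ gauge-Higgs unification with three generations. Earlier analyses, based on Kaluza-Klein (KK) gluon exchange, allow a compactification scale $R^{-1}$ of ${\cal O}({\rm TeV})$. We show that the $Z$ boson has a tree level flavor changing coupling that survives for infinite brane masses, and that its main part is fixed by the top quark mass. Summing all KK towers analytically, we find that it enhances $B_s\to\mu^+\mu^-$. No choice of light generation bulk masses, brane mixing angles or CP phases compatible with $B_s^0-\bar B_s^0$ mixing can cancel the enhancement. With the muon in a bulk triplet and the inclusive value of $|V_{cb}|$, present data give the tree level bound $R^{-1}>9$ TeV on the whole parameter space. At every point this exceeds the KK gluon bound from the neutral $D$ meson mass difference.

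## 1 Introduction

Gauge-Higgs unification (GHU) identifies the Higgs field with the extra component of a gauge field, so that its mass is protected by higher dimensional gauge symmetry [1]. Yukawa couplings are then gauge couplings. Their hierarchy has to come from bulk masses, and flavor mixing from brane masses that are misaligned with them [2]. The same ingredients produce FCNC at the tree level, which constrains the compactification scale.

Adachi, Kurahashi, Lim and Maru [3] calculated $D^0-\bar D^0$ mixing from KK gluon exchange for two generations and real parameters. Their bound on $R^{-1}$ varies between 0.8 and 14 TeV with an undetermined angle. The corresponding bound from $K^0-\bar K^0$ mixing varies between 2.8 and 43 TeV. Adachi, Kurahashi, Maru and Tanabe added the third generation and obtained ${\cal O}({\rm TeV})$ from $B^0-\bar B^0$ mixing, again for real parameters [4]. For two generations with a CP phase they found kaon bounds between a few TeV and 900 TeV [5]. Since the parameters are unknown, only the low end of each range constrains the model itself. Two questions remain.

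(1) Does KK gluon exchange give the most sensitive FCNC process?

(2) What bound holds for all mixing angles and phases of the three generation model?

In [3, 4] the flavor changing $Z$ coupling was dropped on the ground that it is suppressed by the large brane masses of exotic fermions. A large brane mass, however, only changes a boundary condition. The exotic towers stay at masses of order $R^{-1}$, and their mixing with the quarks is of order $M_WR$.

In this paper we calculate the resulting $b\to s\mu^+\mu^-$ amplitude, together with the exchange of neutral KK gauge bosons, which is of the same order. Let $\delta$ and $\delta_{\rm mix}$ be the relative corrections to the $B_s\to\mu^+\mu^-$ and $B_s^0-\bar B_s^0$ amplitudes. Our main result is

$$
{\rm Re}\,\delta+0.044\,|\delta_{\rm mix}|\ \ge\ 3.7\left(\frac{1\,{\rm TeV}}{R^{-1}}\right)^2 . \tag{1.1}
$$

It holds for all flavor parameters whenever $R^{-1}\le10$ TeV and $|\delta_{\rm mix}|\le0.25$, and with present data it gives $R^{-1}>9$ TeV. For comparison, the electroweak fit of a related flat model gives 4–5 TeV [6].

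Several ingredients are known. Cacciapaglia, Csáki and Park noticed that exotic triplets and the extra $U(1)$ correct the flavor diagonal $Zb\bar b$ vertex in flat GHU [7]. Flavor changing $Z$ couplings and rare decays have been studied in warped models [8]. Guadagnoli and Isidori showed that $B_s\to\mu^+\mu^-$ competes with $Z\to b\bar b$ as a precision test [9]. Summing KK towers with zero momentum propagators is also standard [10]. What is new here is the amplitude in GHU and the proof that it cannot be tuned away.

Section 2 defines the model, and section 3 derives exact constraints on its flavor parameters. In section 4 we calculate the decay amplitude and obtain the bound. Section 5 proves (1.1), and section 6 is a summary. Appendix A treats $D^0-\bar D^0$ mixing.

## 2 The Model

We use the model of [4], which is the three generation version of that of [3]. The gauge group is $SU(3)_{\rm color}\otimes SU(3)\otimes U(1)'$ on a flat orbifold $S^1/Z_2$ of radius $R$. The quark multiplets decompose under $SU(2)$ as

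$$
\begin{aligned}
\psi^i({\bf 3})&=Q_3^i\oplus d^i &&(i=1,2,3),\\
\psi^i(\bar{\bf 6})&=\Sigma^i\oplus Q_6^i\oplus u^i &&(i=1,2),\\
\psi(\overline{\bf 15})&=\Theta\oplus\Delta\oplus\Sigma^3\oplus Q_{15}\oplus u^3 .
\end{aligned} \tag{2.1}
$$

Here $\Sigma$, $\Delta$ and $\Theta$ are a triplet, a quartet and a quintet. Generation $i$ has a bulk mass $M^i\epsilon(y)$, with $M^1\ge M^2\ge M^3=0$.

We write $z=|y|/\pi R\in[0,1]$. Brane masses at $z=1$ remove the right-handed zero modes of $\Sigma$ and $\Theta$. Brane masses at $z=0$ remove the left-handed zero modes of $\Delta$ and of three combinations of the six doublets. We take all brane masses much larger than $R^{-1}$, which is the limit in which the $Z$ coupling was believed to conserve flavor. Their flavor structure is arbitrary and complex. As in [3, 4], there are no brane kinetic terms.

The $U(1)'$ corrects the Weinberg angle [11]. We set its squared coupling to $3g^2/8$, so that $\sin^2\theta_W=1/4$, close to the running value at several TeV. The neutral gauge boson orthogonal to the Standard Model (SM) ones, $Z'$, has a large brane mass at one or both fixed points. The $\overline{\bf 15}$ has $U(1)'$ charge $-2/3$, and the other quark multiplets are neutral.

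Leptons were not specified in [3, 4]. We make the minimal choice and put the muon in a colorless ${\bf 3}$ of charge $-2/3$. Its bulk mass may have either sign. The left-handed muon is then localized at $z=0$ (**case A**) or at $z=1$ (**case B**).

With $\nu=2\pi RM$, the normalized left-handed zero mode is $f(z)=[\nu/(1-e^{-\nu})]^{1/2}e^{-\nu z/2}$, and the right-handed one is $f(1-z)$. We define

$$
I=f(z)f(1-z)=\frac{\nu}{2\sinh(\nu/2)},\qquad
\phi(z)=\int_z^1f^2,\qquad
\tau=\int_0^1\phi=\frac1\nu-\frac1{e^\nu-1}. \tag{2.2}
$$

A subscript $i$ means $\nu=\nu_i$. The function $\phi$ is convex in $z$ and decreases with $\nu$. We will use the elementary inequalities

$$
\phi\le\min\{1-z,\ e^{-\nu z},\ (1-z)f^2\},\qquad
\tau\ge\frac12-\frac{\nu}{12},\qquad I^{-2}\ge1+\frac{\nu^2}{12}. \tag{2.3}
$$

Integrals without limits run over $[0,1]$, and $\|\cdot\|$ denotes the $L^2$ norm or the vector norm.

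We work at the tree level and to first order in $\theta^2$, where $\theta=\pi RM_W$. Quark masses $m_q$ are given in units of $M_W$. The inputs are the SM parameters of [12], evolved to 10 TeV and rounded:

$$
\begin{gathered}
g=0.627,\qquad g_s=0.95,\qquad m_t^2|V_{tb}|^2=3.0,\qquad m_b=0.028,\\
m_c=6.2\times10^{-3},\quad m_s=5.3\times10^{-4},\quad m_d=2.7\times10^{-5},\quad m_u=1.2\times10^{-5}.
\end{gathered} \tag{2.4}
$$

We take $|V_{ud}|=0.974$ and choose phases so that $v\equiv V_{ts}/V_{tb}=0.041$. The muon mass gives $|\nu_\ell|=19$.

## 3 Flavor mixing

Let $U_3$ and $U_4$ be the $3\times3$ matrices that embed the SM doublets in $(Q_3^1,Q_3^2,Q_3^3)$ and $(Q_6^1,Q_6^2,Q_{15})$. The mass matrices are [3, 4]

$$
Y_d={\rm diag}(I_i)\,U_3,\qquad Y_u={\rm diag}(W_iI_i)\,U_4,\qquad U_3^\dagger U_3+U_4^\dagger U_4=1, \tag{3.1}
$$

with $W_i=(\sqrt2,\sqrt2,2)$. We do not parametrize these matrices, and use only relations that every solution obeys.

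Let $|q\rangle$ be the unit vector in generation space of the left-handed mass eigenstate $q$, so that $\langle u|d\rangle=V_{ud}$ and so on. Its components in the bulk doublets are $\xi(q)=U_3|q\rangle$ and $\eta(q)=U_4|q\rangle$. Define positive matrices $P_i$ by

$$
(P_i)_{qq'}=\xi_i(q)^*\xi_i(q')+\eta_i(q)^*\eta_i(q').
$$

With ${\cal D}=Y_d^\dagger Y_d$ and ${\cal U}=Y_u^\dagger Y_u$, eq. (3.1) gives

$$
\sum_iP_i=1,\qquad
\sum_iI_i^2\,\xi_i(q)^*\xi_i(q')={\cal D}_{qq'},\qquad
\sum_iW_i^2I_i^2\,\eta_i(q)^*\eta_i(q')={\cal U}_{qq'}. \tag{3.2}
$$

The unitary rotations of the right-handed quarks are $X_{iq}=I_i\xi_i(q)/m_q$ for $q=d,s,b$ and $X_{iq}=W_iI_i\eta_i(q)/m_q$ for $q=u,c,t$.

These relations almost fix the first bulk mass. Put $\sin\vartheta_d=\|\xi(d)\|\le m_d/I_1$ and $\sin\vartheta_u=\|\eta(u)\|\le m_u/\sqrt2I_1$. The Schwarz inequality applied to $V_{ud}=\sum_i(P_i)_{ud}$ gives $|V_{ud}|\le\sin(\vartheta_d+\vartheta_u)$. We also have

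$$
\sin^2(\vartheta_d+\vartheta_u)=\sin^2\vartheta_d+\sin^2\vartheta_u+2\sin\vartheta_d\sin\vartheta_u\cos(\vartheta_d+\vartheta_u).
$$

Therefore

$$
I_1^2\le\frac{m_d^2+\frac12m_u^2+\sqrt2\,m_um_d\sqrt{1-|V_{ud}|^2}}{|V_{ud}|^2}<(3.09\times10^{-5})^2 . \tag{3.3}
$$

The first row of $Y_d$ has norm at most $I_1$, so $I_1\ge m_d$. On the two dimensional subspace $\eta_3=0$ the norm of $Y_u$ is at most $\sqrt2I_2$, so $I_2\ge m_c/\sqrt2$. Hence

$$
27<\nu_1<28,\qquad 0\le\nu_2<16.5 . \tag{3.4}
$$

Flavor violation involves the differences $h_i=\phi_i-\phi_1$. They satisfy

$$
0\le h_2\le h_3\le1-z,\qquad \|h_3\|<0.532,\qquad h_2\le H_{\nu_2},\quad H_\nu\equiv e^{-\nu z}-e^{-28z}. \tag{3.5}
$$

For the $b\to s$ transition we set

$$
p_i=\eta_i(s)^*\eta_i(b),\qquad r_i=X_{is}^*X_{ib},\qquad n_i=\xi_i(s)^*\xi_i(b)=\frac{m_sm_b}{I_i^2}\,r_i . \tag{3.6}
$$

Unitarity gives $\sum(p_i+n_i)=0$, $\sum r_i=0$, $\sum|r_i|\le1$ and $|r_i|,|n_i|\le\frac12$. In particular $|r_1|<3.3\times10^{-5}$ and $|n_3|<8\times10^{-6}$. The $sb$ element of the last relation in (3.2) is

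$$
p_3=\frac34\,v-\frac12I_2^2\,p_2 , \tag{3.7}
$$

up to charm and first generation terms below $10^{-6}$. The top mass thus forces a flavor changing density into the $\overline{\bf 15}$, whose zero mode is flat.

## 4 $B_s\to\mu^+\mu^-$ decay

We write the new contribution to the effective Lagrangian as

$$
{\cal L}_{\rm eff}=\sum_{A,B=L,R}C_{AB}\,(\bar s_A\gamma^\mu b_A)(\bar\ell_B\gamma_\mu\ell_B),\qquad
C_{AL}-C_{AR}\equiv(\pi gR)^2\,c_A , \tag{4.1}
$$

where $\ell$ is the muon. Only axial currents contribute to the decay, so its amplitude is proportional to $c_L-c_R$. Higgs exchange is suppressed by a further factor $m_{B_s}^2/m_h^2$.

### 4.1 Quark wave functions

At first order in $\theta$, a left-handed down-type quark $q$ acquires a component $\chi_L$ with $T_3=0$. It lies along $d^i$ in a ${\bf 3}$, and along the middle member of $\Sigma$ in a $\bar{\bf 6}$ or the $\overline{\bf 15}$. The Dirac equation is

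$$
\Big(\partial_z+\frac{\nu_i}2\Big)\chi_L=\theta\Big[\sqrt N\,c\,f_i(z)-m_qX_{iq}f_i(1-z)\Big],\qquad\chi_L(0)=0 . \tag{4.2}
$$

Here $c$ is $\xi_i(q)$ or $\eta_i(q)$, and the last term is present only in a ${\bf 3}$.

The factor $N$ follows from the $SU(2)$ subgroup generated by the neutral Higgs. The doublet member is an extreme state of a multiplet of spin $\frac12$ in ${\bf 3}$ and $\bar{\bf 6}$, and of spin $\frac32$ in $\overline{\bf 15}$. Hence $N=1,1,3$ respectively. The solutions are

$$
\chi_L=\theta\sqrt N\,\eta_i(q)\,zf_i(z)\quad(\bar{\bf 6},\overline{\bf 15}),\qquad
\chi_L=\theta\,\xi_i(q)\,[z-\phi_i(1-z)]f_i(z)\quad({\bf 3}). \tag{4.3}
$$

The second vanishes at $z=1$, as parity requires. The first need not vanish there, because the brane fermion absorbs the discontinuity with an amplitude inversely proportional to the brane mass. Only that amplitude decouples. The bulk admixture (4.3) does not.

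This can be checked in the KK basis. For an infinite brane mass, $\Sigma^3_R$ has modes $\sqrt2\cos(k+\frac12)\pi z$ with masses $(k+\frac12)/R$. The squared mixing angles with the flat doublet add up to

$$
3M_W^2R^2\sum_{k\ge0}\frac{2}{\pi^2(k+\frac12)^4}=\theta^2 ,
$$

which equals $3\theta^2\int z^2$ as obtained from (4.3).

A right-handed quark similarly acquires a doublet component. It obeys $(-\partial_z+\nu_i/2)\chi_R=\theta[X_{iq}f_i(1-z)-m_qcf_i(z)]$ with $\chi_R(1)=0$, where now the first term is present only in a ${\bf 3}$. Thus

$$
\chi_R=\theta\Big[X_{iq}(1-z)f_i(1-z)-m_q\,c\,\phi_i(z)/f_i(z)\Big]. \tag{4.4}
$$

### 4.2 Gauge boson exchange

Collect the three neutral Cartan gauge fields in a vector ${\bf A}$, to which a fermion of weight ${\bf w}$ couples as $g\,{\bf w}\cdot{\bf A}$. Let ${\bf w}_{L,R}$ be the muon weights. The Higgs carries the unit root ${\boldsymbol\alpha}={\bf w}_L-{\bf w}_R$.

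The weights of the ${\bf 3}$ obey ${\bf e}_a\cdot{\bf e}_b=\frac12\delta_{ab}-\frac16$, and the $SU(3)$ parts of ${\bf w}_L$ and ${\bf w}_R$ are ${\bf e}_2$ and ${\bf e}_3$. The $U(1)'$ adds $\frac38\cdot\frac49=\frac16$ to products between the $\overline{\bf 15}$ and the muon. This gives Table 1.

| state | $SU(3)$ weight | ${\bf w}\cdot{\bf w}_L$ | $-{\bf w}\cdot{\bf w}_R$ | ${\bf w}\cdot{\boldsymbol\alpha}$ |
|---|---|---|---|---|
| $d_L$ in ${\bf 3},\bar{\bf 6}$ | ${\bf e}_2$ | $1/3$ | $1/6$ | $1/2$ |
| $d_L$ in $\overline{\bf 15}$ | ${\bf e}_2-2{\bf e}_3$ | $5/6$ | $2/3$ | $3/2$ |
| $d_R$ | ${\bf e}_3$ | $-1/6$ | $-1/3$ | $-1/2$ |

*Table 1: Products of quark and muon weights.*

To find $C_{AL}-C_{AR}$ we need the field produced by the difference of the two muon currents. Let $F_{L,R}(z)$ be the probability of finding the muon of each chirality in $[0,z]$, so that $F_R(z)=1-F_L(1-z)$. At zero momentum the field equation is

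$$
-\frac{{\bf A}''}{(\pi R)^2}+4M_W^2\,{\boldsymbol\alpha}\,({\boldsymbol\alpha}\cdot{\bf A})+g\,({\bf w}_LF_L'-{\bf w}_RF_R')=0 . \tag{4.5}
$$

The off-diagonal neutral gauge field is sourced only by $\theta{\bf A}'$ and by ${\cal O}(\theta)$ fermion currents. It therefore contributes at higher order in $\theta^2$.

The leading solution is a constant ${\bf A}_0$ along the SM directions, with ${\boldsymbol\alpha}\cdot{\bf A}_0=-g/4M_W^2$. This is ordinary $Z$ exchange. The next term contains all KK towers and satisfies

$$
{\bf A}_1'=(\pi R)^2g\,({\bf w}_LF_L-{\bf w}_RF_R-{\boldsymbol\alpha}z). \tag{4.6}
$$

This derivative vanishes at both ends. Its integral is proportional to ${\bf w}_L+{\bf w}_R$, which has no $Z'$ component for $\sin^2\theta_W=1/4$. The $Z'$ field and its derivative therefore vanish at both fixed points, and the result does not depend on where $Z'$ gets its mass.

### 4.3 The amplitude

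The constant field couples universally, except to the admixtures $\chi_{L,R}$, whose weights are shifted by $\mp{\boldsymbol\alpha}$. They add $\pm\frac1{4\theta^2}\sum\int\chi(s)^*\chi(b)$ to $c_{L,R}$.

The terms containing $\phi_i$ in (4.3) and (4.4) are small. By (2.3), they change $c_L$ by at most $\frac16\sum I_i^2|n_i|\le\frac16m_sm_b$. They change $c_R$ by at most $\frac14[(m_s^2+m_b^2)|\sum r_it_i|+m_sm_b]$, where $t_i=\int(1-z)\phi_i/f_i^2\in[0,\frac13]$. Since $|\sum r_it_i|\le\frac16$, the total is below $4\times10^{-5}$. We omit it here and restore it as an error in section 5.

In units of $(\pi gR)^2$, a left-handed quark then sees a potential whose value at $z=0$ is universal and whose slope is

$$
{\bf w}\cdot{\bf w}_L\,F_L-{\bf w}\cdot{\bf w}_R\,F_R-({\bf w}\cdot{\boldsymbol\alpha})z+\tfrac12Nz .
$$

The last two terms cancel because $N=2{\bf w}\cdot{\boldsymbol\alpha}$. In ${\bf 3}$ and $\bar{\bf 6}$ the slope is therefore

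$$
e(z)=\tfrac13F_L+\tfrac16F_R , \tag{4.7}
$$

and in $\overline{\bf 15}$ it is $e+\frac12(F_L+F_R)$. For a right-handed quark it is $-\frac16F_L-\frac13F_R+\frac z2+\frac{1-z}2=e(1-z)$.

We average over the quark profiles, integrate by parts, and use the unitarity relations below (3.6). Dropping $n_3$, we obtain

$$
c_L=K_3\,p_3+K_2\,(p_2+n_2),\qquad c_R=-r_3\int(\phi_3-\phi_2)\,e+r_1K_2 , \tag{4.8}
$$

$$
K_2=\int h_2\,e,\qquad K_3=\int h_3\,e+\frac12\int(1-z)(F_L+F_R). \tag{4.9}
$$

To evaluate these, write $e=aF_0+(\frac12-a)F_1$ with $F_0=1-\phi_\ell(z)$ and $F_1=\phi_\ell(1-z)$. Here $a=\frac13$ in case A and $a=\frac16$ in case B. The integrals needed are $\int(1-z)F_0=0.4501$, $\int(1-z)F_1=0.0028$ and $0.0144<\int\phi_1F_0<0.0153$. They give

$$
K_3=0.372\ \ ({\rm A}),\qquad K_3=0.300\ \ ({\rm B}). \tag{4.10}
$$

In the SM, $C_{LL}-C_{LR}=4G_F^2M_W^2C_A^{\rm SM}V_{ts}^*V_{tb}/\pi^2$ with $C_A^{\rm SM}=0.47$ [13]. This equals $0.167\,V_{ts}^*V_{tb}\ {\rm TeV}^{-2}$. The operators are not renormalized by QCD. The SM amplitude is thus multiplied by $1+\delta$, where

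$$
\delta=23.2\,(R\cdot{\rm TeV})^2\,\frac{c_L-c_R}{v}. \tag{4.11}
$$

The top quark term in (3.7) alone gives $\delta=6.5\,(R\cdot{\rm TeV})^2$ in case A and $5.2\,(R\cdot{\rm TeV})^2$ in case B. The interference is constructive in both cases. It is large because a tree amplitude competes with a loop amplitude carrying the same CKM factor.

### 4.4 The lower bound

The SM branching ratio is $(3.64\pm0.12)\times10^{-9}$ for the inclusive $|V_{cb}|$ [13]. LHCb now measures $(3.25^{+0.26+0.13}_{-0.25-0.12})\times10^{-9}$ [14], and the preceding world average, quoted in [13], is $(3.34\pm0.27)\times10^{-9}$. Either value gives ${\cal B}/{\cal B}_{\rm SM}<1.08$ at $2\sigma$.

For the mixing we define $\delta_{\rm mix}=2M_{12}^{\rm KK}/\Delta M_s$. The SM prediction $\Delta M_s=(18.23\pm0.63)\,{\rm ps}^{-1}$ is to be compared with the measured $17.77\,{\rm ps}^{-1}$. A new mixing phase $\varphi$ is limited to $|\varphi|<0.05$ [15]. Hence $|\delta_{\rm mix}|<0.12$ at $2\sigma$.

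The time integrated rate is [16]

$$
\frac{\cal B}{{\cal B}_{\rm SM}}=|1+\delta|^2\,\frac{1+y_s\cos[2\arg(1+\delta)-\varphi]}{1+y_s},\qquad y_s\simeq0.06 .
$$

By the Schwarz inequality, $(1+{\rm Re}\,\delta)^2\le({\cal B}/{\cal B}_{\rm SM})(1+0.14\sin^2\frac\varphi2)$. Thus ${\rm Re}\,\delta<0.040$.

The top quark term alone would require $R^{-1}>12.7$ TeV in case A and $11.4$ TeV in case B. Inequality (1.1) allows for every possible cancellation against the other terms. It gives

$$
\boxed{\,R^{-1}>\sqrt{\frac{3.7}{0.040+0.044\times0.12}}\ {\rm TeV}=9.0\ {\rm TeV}\,} \tag{4.12}
$$

Other data can be inserted in (1.1) directly. The lower, exclusive value of $|V_{cb}|$ corresponds roughly to ${\cal B}/{\cal B}_{\rm SM}<1.22$ and $|\delta_{\rm mix}|<0.25$, for which the bound is 5.6 TeV.

## 5 Absence of cancellation

We now prove (1.1). Two terms in (4.8) could oppose the top quark term. One is the second generation term $p_2$, which is limited by the charm mass and by unitarity. The other is the right-handed term $r_3$, which is limited by $B_s^0-\bar B_s^0$ mixing. In this section $\nu=\nu_2$ and $I=I_2$.

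### 5.1 The mixing amplitude

As in [3, 4], we calculate meson mixing from KK gluon exchange. For a flavor changing density $\sigma(z)$ we have $\int\sigma=0$. Integration by parts and Parseval's identity then give

$$
\sum_{n\ge1}\frac1{n^2}\Big(\sqrt2\int\sigma\cos n\pi z\Big)^2=\pi^2\int dz\,\Big(\int_z^1\sigma\Big)^2 .
$$

For a transition $q'\to q$ define

$$
E_L=\sum_{i=2,3}h_i\,(P_i)_{qq'},\qquad E_R=\sum_{i=2,3}h_i\,X_{iq}^*X_{iq'} .
$$

In the operator basis of [3], the whole tower gives

$$
{\cal H}=\frac{(\pi g_sR)^2}{6}\Big[Q_1\!\int\! E_L^2+\tilde Q_1\!\int\! E_R^2+(6Q_4-2Q_5)\!\int\! E_L(1-z)E_R(z)\Big].
$$

The mixing amplitude is therefore proportional to

$$
{\cal A}=\int E_L^2+\int E_R^2+\rho\int E_L(1-z)E_R(z). \tag{5.1}
$$

With leading order QCD running [17],

$$
2M_{12}^{\rm KK}=\frac{(\pi g_sR)^2\kappa^2\langle Q_1\rangle}{6\,m_{\rm meson}}{\cal A},\qquad
\rho=\frac{\frac23(8\kappa^{-8}+\kappa)\langle Q_4\rangle-2\kappa\langle Q_5\rangle}{\kappa^2\langle Q_1\rangle}. \tag{5.2}
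$$

Here $\kappa$ is the product of $(\alpha_s^{\rm high}/\alpha_s^{\rm low})^{3/(33-2n_f)}$ over the intervals between flavor thresholds.

For $B_s$ we have $\kappa=0.858$, and $\langle Q_{1,4,5}\rangle=0.86(3),\,1.40(6),\,0.74(3)\ {\rm GeV}^4$ at 4.16 GeV [18]. Hence

$$
\delta_{\rm mix}=1.5\times10^4\,(R\cdot{\rm TeV})^2{\cal A},\qquad \rho\simeq40 . \tag{5.3}
$$

We use only $36\le\rho\le44$. The hypotheses of (1.1) imply $|{\cal A}|<2\times10^{-3}$.

### 5.2 General estimates

Let $x_3=|\eta_3(b)|^2$, $x=|\eta_2(b)|^2$ and $x'=|\xi_2(b)|^2$. The $bb$ elements of (3.2) give $x_3+x+x'\le1$ and $4x_3+2I^2x\ge3$. Therefore

$$
x+x'\le1-x_3\le\frac1{4-2I^2}. \tag{5.4}
$$

The vector $|s\rangle-v|b\rangle$ is orthogonal to $|t\rangle$. By (3.2), $2I^2|\eta_2(s)-v\eta_2(b)|^2\le m_c^2(1+v^2)$. Also $I|\xi_2(s)|\le m_s$. It follows that

$$
|p_2-vx|\le\frac\omega I\sqrt x,\qquad |p_2+n_2-vx|\le\frac\omega I\sqrt{x+x'}, \tag{5.5}
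$$

where $\omega^2=\frac12m_c^2(1+v^2)+m_s^2<(4.43\times10^{-3})^2$.

Next put $G=\phi_3-\phi_2$ and $\Gamma=\int G=\frac12-\tau_2$. For the $b\to s$ transition,

$$
E_L=p_3h_3+(p_2+n_2)h_2,\qquad E_R=r_3G-r_1h_2 .
$$

The function $G$ is nonnegative and concave. Direct integration gives

$$
j\equiv\frac1\Gamma\int zG=\frac12+\frac1\nu-\frac1{12\Gamma}=\frac12-\frac{{\cal I}_{5/2}(\nu/2)}{6\,{\cal I}_{3/2}(\nu/2)} ,
$$

where ${\cal I}$ is the modified Bessel function. The Bessel ratio increases from 0 to 1, so $j$ decreases with $\nu$ and exceeds $\frac13$. The latter statement is equivalent to $|G'(1)|=\nu\tau_2\le6\Gamma$. Concavity then gives $G\le6\Gamma(1-z)$.

For $J_i=\int h_i(1-z)G(z)$, where $h_i$ is evaluated at $1-z$, we conclude

$$
J_3\ge\Big(j-\frac6{27^2}\Big)\Gamma,\qquad 0\le J_2\le\min\Big\{J_3,\ \int zh_2\Big\}. \tag{5.6}
$$

The same bound on $G$ gives $\int GF_1\le6\Gamma/19^2<0.017\,\Gamma$. Since $\phi_2/(1-z)$ decreases and $F_1$ increases, Chebyshev's integral inequality with weight $1-z$ gives $\int\phi_2F_1\le2\tau_2/19^2$. By (3.4), this is below $0.017\int h_2$. Hence

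$$
K_2\le a'\!\int h_2,\qquad \int Ge\le a'\Gamma,\qquad a'=0.337\ ({\rm A}),\quad 0.173\ ({\rm B}). \tag{5.7}
$$

It remains to bound ${\rm Re}\,c_L$, $\|E_L\|$ and

$$
\beta\equiv\frac1\Gamma\,{\rm Re}\,\big[p_3J_3+(p_2+n_2)J_2\big].
$$

The point $\nu=0$ is understood as a limit.

### 5.3 The range $\nu\le7$

Here $I^2>0.0447$, so $|n_2|<0.0041v$. From (5.4) and (5.5), completing the square in $\sqrt x$ for the lower bound,

$$
-0.066\,v<-\frac{\omega^2}{4vI^2}\le{\rm Re}\,p_2\le\frac{v}{4-2I^2}+\frac{\omega}{\sqrt2\,I}. \tag{5.8}
$$

By (3.7), $c_L=\frac34vK_3+kp_2+K_2n_2$ with $k=K_2-\frac12I^2K_3$. Since $K_2<0.16$, the last term is below $0.0007v$ in modulus.

If $k\ge0$, then $k\,{\rm Re}\,p_2>-0.011v$.

If $k<0$, we use $K_2\ge a(\tau_2-\frac1{19}-0.0153)\ge a(0.432-\nu/12)$. It gives $-k/I^2\le C+D\nu$, where $(C,D)=(0.043,\frac1{36})$ in case A and $(0.078,\frac1{72})$ in case B. With (2.3) and (5.8),

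$$
\begin{aligned}
-k\,{\rm Re}\,p_2&\le v\,\frac{C+D\nu}{2+\nu^2/3}+\frac\omega{\sqrt2}\,\frac{C+D\nu}{\sqrt{1+\nu^2/12}}\\
&\le\frac v4\Big(C+\sqrt{C^2+6D^2}\Big)+\frac\omega{\sqrt2}\sqrt{C^2+12D^2}.
\end{aligned}
$$

This is below $0.039v$ in case A and $0.048v$ in case B. For either sign of $k$, therefore,

$$
{\rm Re}\,c_L\ge0.239\,v\ \ ({\rm A}),\qquad 0.176\,v\ \ ({\rm B}). \tag{5.9}
$$

For $\beta$, eq. (5.8) gives $\frac12I^2{\rm Re}\,p_2<0.289v$. Since $0\le J_2\le J_3$, we have $\beta\Gamma\ge(0.75-0.289-0.005)\,vJ_3$ for either sign of ${\rm Re}\,p_2$. With $j\ge j(7)=0.410$, this gives $\beta\ge0.182v$.

For the norm, write

$$
E_L=v\big[(\tfrac34-\tfrac12I^2x)h_3+xh_2\big]+(p_2-vx)(h_2-\tfrac12I^2h_3)+n_2h_2 .
$$

The square bracket lies between 0 and $h_3$ by (5.4). Also $\|h_2\|/I<1.27$. This follows from $\|h_2\|<0.532$ for $\nu\le4$, and from $\|h_2\|\le(2\nu)^{-1/2}$ for $4\le\nu\le7$. Adding the three norms gives $\|E_L\|<0.027$. In summary,

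$$
\rho\beta\ge0.268,\qquad\|E_L\|<0.027,\qquad\Gamma<0.36 . \tag{5.10}
$$

### 5.4 The range $7\le\nu<16.5$

Now $1-x_3<0.256$, and (3.7) with (5.5) gives $|p_3-\frac34v|<0.012v$. We claim that

$$
p_2+n_2=v\tilde x+\epsilon,\qquad0\le\tilde x<0.256,\qquad|\epsilon|\le0.271\,\min\{1,\ I(15)/I(\nu)\}. \tag{5.11}
$$

For $\nu\le15$ this is (5.5) with $\tilde x=x$, since $I(15)=8.30\times10^{-3}$.

For $\nu\ge15$ we take $\tilde x=0$ and use $0\le P_2\le\Pi\equiv1-P_3$. This implies

$$
\big|(P_2-\tfrac12\Pi)_{sb}\big|\le\tfrac12\sqrt{\Pi_{ss}\Pi_{bb}}<0.253 .
$$

Since $\frac12|\Pi_{sb}|<0.016$, the claim follows.

By (3.5), the three quantities $\int h_2$, $\|h_2\|$ and $\int zh_2$ are at most

$$
\frac1\nu-\frac1{28},\qquad\frac{28-\nu}{\sqrt{56\nu(28+\nu)}},\qquad\frac1{\nu^2}-\frac1{28^2}. \tag{5.12}
$$

All three decrease with $\nu$. On $[7,15]$ their logarithmic derivatives exceed $-0.34$, while that of $1/I$ exceeds $0.35$. Their products with the bound on $|\epsilon|$ therefore increase up to $\nu=15$ and decrease afterwards. Evaluating at $\nu=15$,

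$$
|\epsilon|\!\int\! h_2<0.205\,v,\qquad|\epsilon|\,\|h_2\|<0.01855,\qquad|\epsilon|J_2<8.6\times10^{-4}.
$$

The first of these, with (5.7), gives ${\rm Re}\,c_L\ge(0.738K_3-0.205a')v$, that is

$$
{\rm Re}\,c_L\ge0.205\,v\ \ ({\rm A}),\qquad0.185\,v\ \ ({\rm B}). \tag{5.13}
$$

For $\nu\ge13$ we have $\Gamma>0.423$. For $\nu\le13$ we have $\Gamma>0.358$ and, evaluating at $\nu=13$, $|\epsilon|J_2<5.4\times10^{-4}$. In both cases $|\epsilon|J_2/\Gamma<0.050v$. With $j>0.3709$, we get $\beta\ge(0.738\times0.362-0.050)v>0.217v$.

Finally $\|h_2\|<0.18$, so $\|E_L\|\le(0.762\times0.532+0.256\times0.18)v+0.01855$. In summary,

$$
\rho\beta\ge0.320,\qquad\|E_L\|<0.0371,\qquad\Gamma<0.44 . \tag{5.14}
$$

### 5.5 The right-handed current

Let $\zeta=|r_3|\Gamma\le\Gamma/2$. Favard's inequality states that $\int G^2\le\frac43(\int G)^2$ for a nonnegative concave function on $[0,1]$ [19]. The terms of (5.1) containing $r_1$ total less than $4\times10^{-5}$. Hence

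$$
\rho\beta\,\zeta-\tfrac43\zeta^2\le|{\cal A}|+\|E_L\|^2+4\times10^{-5}. \tag{5.15}
$$

The left side is concave in $\zeta$.

- For $\nu\le7$, the right side is below $2.8\times10^{-3}$. The left side exceeds this at both $\zeta=0.012$ and $\zeta=0.18$.
- For $\nu\ge7$, the right side is below $3.5\times10^{-3}$. The left side exceeds this at both $\zeta=0.012$ and $\zeta=0.22$.

Thus $\zeta<0.012$ in both ranges. In particular, a large right-handed mixing cannot be hidden by a cancellation between the LR and RR operators. Substituting $\frac43\zeta^2\le0.016\,\zeta$ in (5.15),

$$
\zeta\le\frac{|{\cal A}|+7.7\times10^{-4}}{0.252}\quad(\nu\le7),\qquad
\zeta\le\frac{|{\cal A}|+1.42\times10^{-3}}{0.304}\quad(\nu\ge7).
$$

By (5.7), the $r_3$ term of $c_R$ is at most $a'\zeta$ in modulus. The $r_1$ term and the small terms dropped in sections 3 and 4 total less than $0.002v$. Table 2 collects the results.

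| range | case | ${\rm Re}\,c_L/v\ \ge$ | $a'\zeta/v\ \le$ | ${\rm Re}(c_L-c_R)/v\ \ge$ |
|---|---|---|---|---|
| $\nu\le7$ | A | 0.239 | $0.026+33\lvert{\cal A}\rvert$ | $0.211-33\lvert{\cal A}\rvert$ |
| $\nu\le7$ | B | 0.176 | $0.013+17\lvert{\cal A}\rvert$ | $0.161-17\lvert{\cal A}\rvert$ |
| $\nu\ge7$ | A | 0.205 | $0.039+28\lvert{\cal A}\rvert$ | $0.164-28\lvert{\cal A}\rvert$ |
| $\nu\ge7$ | B | 0.185 | $0.020+14\lvert{\cal A}\rvert$ | $0.163-14\lvert{\cal A}\rvert$ |

*Table 2: Bounds valid for all brane mixing angles and phases.*

For $|{\cal A}|<2\times10^{-3}$, every entry of the last column exceeds $0.16-28|{\cal A}|$. Inserting this in (4.11) and using (5.3) proves (1.1).

## 6 Summary

We have shown that large brane masses do not remove the tree level flavor changing $Z$ coupling in flat $SU(3)$ GHU. The top mass forces the left-handed bottom quark into a flat mode of a large representation, where it mixes with KK triplets. Together with neutral KK gauge boson exchange, this enhances $B_s\to\mu^+\mu^-$.

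The remaining flavor parameters can reduce the enhancement only as far as (1.1) permits. The result is $R^{-1}>9$ TeV for three generations with arbitrary brane mixings and phases. The parameter independent values obtained for two generations in [3] were 0.8 TeV from $D$ mesons and 2.8 TeV from kaons. Kaon and CP violating observables can still be more restrictive at particular points [3, 5].

The bound refers to the model and inputs of section 2, including the triplet muon and $M^3=0$. Meson mixing was calculated from gluon exchange only, and it enters only through the limit on the right-handed current. We have not included electroweak and top Yukawa running of the effective operators. A rough estimate of this effect is 20% in $\delta$, or 10% in $R^{-1}$. Flavor conserving collider constraints are a separate question and were not studied here.

The sign of the effect gives a test of the scenario. The top quark term raises the branching ratio, whereas the measured central value lies below the SM prediction. If that central value persists as the errors shrink, the bound will rise quickly.

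## Appendix A: The constraint from $D^0-\bar D^0$ mixing

We show that the criterion of [3], applied to three generations and present data, never requires more than (4.12). We again write $\nu=\nu_2$ and $I=I_2$, and apply (5.1) to $c\to u$.

Let $\sigma^2=1-|X_{1u}|^2$. Unitarity of the first row of $X$ gives $\sigma^2\le2I_1^2(1-|\eta_1(u)|^2)/m_c^2$. We also have $2I_1^2|\eta_1(u)|^2=m_u^2(1-\sigma^2)$. With (3.3),

$$
\sigma^2\le\frac{2I_1^2-m_u^2}{m_c^2-m_u^2}<(6.8\times10^{-3})^2 . \tag{A.1}
$$

Moreover $|X_{3c}|^2\le|X_{1t}|^2+|X_{2t}|^2\le2I^2/m_t^2<I^2$. For $|V_{ub}|\le0.004$ and $|V_{cb}|\le0.043$, eq. (3.2) gives

$$
I_i^2\,|(P_i)_{uc}|\le\sqrt{{\cal D}_{uu}{\cal D}_{cc}}+\tfrac12m_um_c<3\times10^{-7}.
$$

Therefore

$$
|E_R|\le\sigma\min\{h_3,\ h_2+Ih_3\},\qquad|E_L|\le3\times10^{-7}\,(h_2/I^2+h_3). \tag{A.2}
$$

For $I\ge0.05$ these give $\|E_R\|^2<1.31\times10^{-5}$ and $\|E_L\|^2<10^{-8}$. For $I\le0.05$ we have $\nu>10$, so $\|h_2\|<0.124$ by (5.12). Using $I^2\ge m_c^2/2$, the two squared norms then total less than $5\times10^{-6}$.

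For the LR term, (2.3) gives $\int\phi_2(z)\phi_2(1-z)\le I^2/6$ and $\int z\phi_2\le\min\{\frac16,\nu^{-2}\}<0.86\,I$. The LR integral is thus at most $3\times10^{-7}\sigma\,(\frac12+0.86)$.

At 3 GeV we have $\kappa=0.845$ and $\langle Q_{1,4,5}\rangle=0.0806,\,0.2745,\,0.1035\ {\rm GeV}^4$ [18], so $\rho\simeq97$. Allowing $\rho\le110$, we find $|{\cal A}|<1.35\times10^{-5}$ on the whole parameter space. By (5.2),

$$
x_D^{\rm KK}=\frac{2|M_{12}^{\rm KK}|}{\Gamma_D}<0.39\,(R\cdot{\rm TeV})^2 . \tag{A.3}
$$

The measured value is $x_D=(4.2^{+0.4}_{-0.5})\times10^{-3}$ [20]. The requirement $x_D^{\rm KK}<5.0\times10^{-3}$ is met for all parameters once $R^{-1}>8.9$ TeV. With our inputs it is therefore implied by (4.12).

The relations (3.2) also explain why the kaon and $D$ meson bounds of [3] differ so much, a question left open there. For two generations they give

$$
P_2=\frac{{\cal D}+\frac12{\cal U}-I_1^2}{I_2^2-I_1^2}.
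$$

The ratio of the left-handed $sd$ and $cu$ vertices is then exactly $(m_c^2-m_u^2)/[2(m_s^2-m_d^2)]\simeq69$ in modulus, for any brane masses.
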